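\documentclass[english,a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\NNef}{\mathrm{NNef}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\num}{\mathrm{num}}

\begin{document}

\title{Murphy's law for asymptotic base loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Math classification:} 14C20, 14E07}

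\begin{abstract}
We prove that every countable union of subvarieties of an affine space, defined over a finitely generated field, occurs locally and up to a smooth factor as the non-nef locus of a big $\R$-divisor on a smooth rational variety. This characterizes the sets cut out by restricted base loci. We also show that, in a smooth family, movability can fail exactly on any such proper subset of the base.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ELMNP} Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa attach to an $\R$-divisor $D$ on a normal complex projective variety its \emph{restricted base locus}
$$\B_-(D):=\bigcup_A\B(D+A),$$
the union of the stable base loci of its ample perturbations (see Definition \ref{def:bminus}). This set is empty exactly when $D$ is nef. The orders of vanishing studied by Nakayama in \cite{Nak} give a second set with the same property, the \emph{non-nef locus} $\NNef(D)$. The two agree on smooth varieties by \cite{Nak}. Cacciola and Di Biagio proved in \cite{CDB} that they agree on KLT pairs, confirming in that case a conjecture of \cite{BBP}.

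These results tell us how to recognize the points of $\B_-(D)$, but not what kind of set it is. It is always a countable union of subvarieties, and \cite[Remark 1.13]{ELMNP} left open whether it is closed. The answer was given in \cite[Theorem 1.1]{Les}:

\begin{theorem}[Lesieutre]
On the blow-up of $\PP^3$ at nine very general points there is a pseudoeffective $\R$-divisor whose restricted base locus is a Zariski dense countable union of curves. On a $\PP^1$-bundle over this threefold there is a big $\R$-divisor whose restricted base locus is not closed.
\end{theorem}

The curves in this example are the successive transforms of a line under Cremona maps. One could therefore still hope that infinite base loci have some structure, for instance that their components fall into finitely many birational types. In this paper we show that there is no such structure, in the spirit of Vakil's ``Murphy's law'' \cite{Vak}:

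\begin{theorem}\label{thm:intro}
Let $d\geq1$ and let $K\subseteq\C$ be a finitely generated field. There exist a smooth rational projective variety $X$ and an open subset
$$U\cong\A^d\times T\times\A^1$$
of $X$, where $T$ is the product of an affine space and a torus, with the following property.

For every countable union $S\subseteq\A^d$ of closed subsets defined over $K$ there is a big $\R$-divisor $D$ on $X$ such that
$$\B_-(D)\cap U=\NNef(D)\cap U=S\times T\times\{0\}.$$
\end{theorem}

No condition is imposed on the dimensions, degrees, singularities or incidences of the components of $S$, and the variety $X$ does not depend on $S$.

The hypothesis on the field is necessary. Hence we obtain a characterization (Corollary \ref{cor:char}): a subset of $\A^d$ is the inverse image of a restricted base locus under a morphism if and only if it is a countable union of closed subsets defined over one finitely generated field. As a further application, any such proper subset is the set of fibers of a smooth family on which a big class fails to be movable (Corollary \ref{cor:family}).

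The factors $T$ and $\A^1$ cannot be omitted (Remark \ref{rem:factors}), and real coefficients are needed (Remark \ref{rem:real}). We do not determine which sets occur for integral divisors, and the dimension of our $X$ is very large.

The proof builds on several known ideas. Divisors arising as limits under pseudo-automorphisms, and the relation between their base loci and indeterminacy loci, appear in \cite{Les} and in Bayraktar's paper \cite{Bay}, for the iterates of one map. We use arbitrary infinite words in the involutions of Wehler varieties, whose action on divisors was described by Cantat and Oguiso \cite{CO}. We make these involutions evaluate polynomials through elementary matrices, as in the register machines of Ben-Or and Cleve \cite{BC}. Split projective bundles are used as in \cite{Cut}, \cite[Chapter IV]{Nak} and \cite{Les}.

Section 2 collects what we need about classes that are nef at a given point. Section 3 treats countable unions of hypersurfaces. Theorem \ref{thm:intro} is proved in Section 4, and its consequences are drawn in Section 5.

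\section{Preliminaries}

\subsection{Notation and conventions}

All varieties are complex and all points are closed. For a subfield $K\subseteq\C$, a subset of $\A^d$ is \emph{$K$-closed}, or closed and defined over $K$, if it is the zero set of polynomials with coefficients in $K$. Countable unions may be finite or empty.

All $\R$-divisors are $\R$-Cartier. We write $N^1(X)$ for the real vector space of their numerical classes, and we use the same symbol for a divisor, its class and, if it is integral, its line bundle. Projective bundles parametrize rank one quotients.

\subsection{Asymptotic base loci}

\begin{definition}(cf.\ \cite[Definition 1.12]{ELMNP}).\label{def:bminus}
Let $D$ be an $\R$-divisor on a normal projective variety $X$. Then $\B_-(D)$ is the union of the stable base loci $\B(D+A)$, for all ample $\R$-divisors $A$ such that $D+A$ is a $\Q$-divisor.

We say that $D$ is \emph{nef at} $x\in X$ if $x\notin\B_-(D)$.
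\end{definition}

In this union it is enough to let $A$ run through a sequence tending to $0$. If $D$ is nef at $x$, then $D$ is pseudoeffective and has non-negative degree on every irreducible curve through $x$.

\begin{lemma}\label{lem:cone}
An $\R$-divisor $D$ is nef at $x$ if and only if its class lies in the closed convex cone $\Nef_x(X)\subseteq N^1(X)$ generated by the effective Cartier divisors not passing through $x$.
\end{lemma}

\begin{proof}
If $D$ is nef at $x$, each $D+A$ as above is $\Q$-linearly equivalent to an effective $\Q$-divisor missing $x$, and we let $A$ tend to $0$. Conversely, suppose that the class of $D$ is a limit of effective $\Q$-divisors $G_m$ missing $x$. Given $A$, the $\Q$-divisor $D+A-G_m$ is ample for large $m$, so $x\notin\B(D+A)$.
\end{proof}

\begin{definition}(cf.\ \cite{Nak}, \cite{BBP}).
For a big $\R$-divisor $D$ and a divisorial valuation $v$, let $v_\num(D)$ be the infimum of $v(G)$ over the effective $\R$-divisors $G\equiv D$. The non-nef locus $\NNef(D)$ is the union of the centers of those $v$ for which $v_\num(D)>0$.
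\end{definition}

\begin{theorem}(cf.\ \cite[Lemma V.1.9]{Nak}, \cite[Theorem B, Proposition 2.8]{ELMNP}).\label{thm:nak}
Let $D$ be a big $\R$-divisor on a smooth projective variety. Then $v_\num(D)>0$ if and only if the center of $v$ is contained in $\B_-(D)$.

In particular $\B_-(D)=\NNef(D)$, and $D$ is nef at $x$ if and only if there are effective $\R$-divisors $G\equiv D$ with $\mult_xG$ arbitrarily small.
\end{theorem}

\subsection{Birational maps and projective bundles}

The next two lemmas are standard. We include the short proofs.

\begin{lemma}\label{lem:pull}
Let $f:X'\to X$ be a morphism of smooth projective varieties, let $x'\in X'$ and $x=f(x')$, and let $\Gamma\in N^1(X)$. If $\Gamma$ is nef at $x$, then $f^*\Gamma$ is nef at $x'$. The converse holds if $f$ is birational.
\end{lemma}

\begin{proof}
An effective divisor missing $x$ pulls back to an effective divisor missing $x'$, so the first assertion follows from Lemma \ref{lem:cone}.

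Let $f$ be birational and let $f^*\Gamma$ be nef at $x'$. Then $\Gamma$ is pseudoeffective. For $A$ ample on $X$, the class $f^*(\Gamma+A)$ is big and nef at $x'$. By Theorem \ref{thm:nak} it contains effective divisors $G'$ with $\mult_{x'}G'$ arbitrarily small. The negativity lemma gives $G'=f^*G$, where $G=f_*G'\equiv\Gamma+A$, and hence $\mult_xG\leq\mult_{x'}G'$. Thus $\Gamma+A$ is nef at $x$, and we let $A$ tend to $0$.
\end{proof}

Let $M_0,\dots,M_k$, with $k\geq1$, be line bundles on a smooth projective variety $Z$. Let
$$p:X=\PP(M_0\oplus\dots\oplus M_k)\to Z$$
be the projection and $\xi$ the tautological class. Denote by $\Delta_l\in|\xi-p^*M_l|$ the coordinate hyperplanes, and put $X^\circ:=X\setminus\bigcup_l\Delta_l$.

\begin{lemma}\label{lem:bundle}
Let $\Gamma\in N^1(Z)$.
\begin{enumerate}
\item The class $\xi+p^*\Gamma$ is nef at $x\in X^\circ$ if and only if there are real numbers $t_l\geq0$, with $\sum t_l=1$, such that $\Gamma+\sum t_lM_l$ is nef at $p(x)$.
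\item If $\Gamma+M_0$ is big, then $\xi+p^*\Gamma$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $z=p(x)$. For (1) it suffices to show that $\Nef_x(X)$ equals
$$\mathcal C:=\Big\{\sum t_l\Delta_l+p^*\Theta\ \Big|\ t_l\geq0,\ \Theta\in\Nef_z(Z)\Big\}.$$
We have $\mathcal C\subseteq\Nef_x(X)$ by Lemmas \ref{lem:cone} and \ref{lem:pull}. The cone $\mathcal C$ is closed, because $\sum t_l$ is the degree on a line in a fiber and so is bounded along a convergent sequence.

An effective divisor missing $x$ is given by an element of
$$H^0(X,m\xi+p^*L)=\bigoplus_{m_0+\dots+m_k=m}H^0\Big(Z,L+\sum m_lM_l\Big),$$
for some $m\geq0$ and some line bundle $L$. One of its components does not vanish at $z$. For the corresponding $m_l\geq0$ we get
$$m\xi+p^*L=\sum m_l\Delta_l+p^*\Big(L+\sum m_lM_l\Big)\in\mathcal C.$$
This proves the opposite inclusion.

For (2), choose $L$ with $\xi+p^*L$ ample and write
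$$\xi+p^*\Gamma=\epsilon(\xi+p^*L)+(1-\epsilon)\Delta_0+p^*\big(\Gamma+M_0-\epsilon(M_0+L)\big).$$
For small $\epsilon>0$ the first term is ample and the other two are effective.
\end{proof}

\section{The case of hypersurfaces}

Here we show that countable unions of hypersurfaces are inverse images of restricted base loci. We first attach a divisor to an infinite word in certain involutions and compute its restricted base locus. We then choose the word so that it evaluates a given list of polynomials.

Fix $n\geq3$. Let $\mathbf P$ be the projective space of forms of multidegree $(2,\dots,2)$ on $(\PP^1)^n$. We regard them as polynomials of degree at most $2$ in each of the affine coordinates $x_1,\dots,x_n$. Consider the universal Wehler hypersurface
$$W=W_n:=\{(F,x)\in\mathbf P\times(\PP^1)^n\mid F(x)=0\}.$$
It is a projective bundle over $(\PP^1)^n$. Thus it is smooth and rational, and its Picard group is freely generated by the pull-backs $H,h_1,\dots,h_n$ of the hyperplane classes of the factors. For $\Gamma\in N^1(W)$ we write
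$$\Gamma=b(\Gamma)H+\sum_ja_j(\Gamma)h_j,\qquad\|\Gamma\|:=|b(\Gamma)|+\sum_j|a_j(\Gamma)|.$$

Let $I_j\subseteq W$ be the set of pairs $(F,x)$ such that $F$ vanishes on the whole line through $x$ in the $j$-th direction. These are three independent linear conditions on $F$, so $I_j$ has codimension $2$ in $W$. Each point of $I_j$ lies on a curve on which every class $\Gamma$ has degree $a_j(\Gamma)$.

Forgetting $x_j$ exhibits $W\setminus I_j$ as a finite flat double cover of an open subset of $\mathbf P\times(\PP^1)^{n-1}$. Let $\iota_j$ be the covering involution. As $I_j$ has codimension $2$, it acts on the divisors of $W$, preserving effectivity and linear equivalence.

\begin{lemma}(cf.\ \cite{CO}).\label{lem:wehler}
Let $\Gamma\in N^1(W)$ and $i\neq j$.
\begin{enumerate}
\item We have
$$a_j(\iota_j^*\Gamma)=-a_j(\Gamma),\quad a_i(\iota_j^*\Gamma)=a_i(\Gamma)+2a_j(\Gamma),\quad b(\iota_j^*\Gamma)=b(\Gamma)+a_j(\Gamma).$$
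In particular the linear form $\tau:=\sum_ia_i-(2n-4)b$ is invariant under $\iota_j^*$.
\item If $\Gamma$ is pseudoeffective, then $a_i(\Gamma)+a_j(\Gamma)\geq0$.
\item If $\zeta\in W\setminus I_j$, then $\Gamma$ is nef at $\zeta$ if and only if $\iota_j^*\Gamma$ is nef at $\iota_j(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $H$ and $h_i$ come from the base of the double cover, so they are invariant. The divisor $\{x_j=\infty\}$ of $W$ maps isomorphically onto the zero locus of the leading coefficient of $F$ as a polynomial in $x_j$. Therefore
$$h_j+\iota_j^*h_j=H+2\sum_{i\neq j}h_i,$$
which gives (1).

The general fiber of the map forgetting $x_i$ and $x_j$ is a curve of bidegree $(2,2)$ in $\PP^1\times\PP^1$. These curves cover a dense subset of $W$, and $\Gamma$ has degree $2a_i(\Gamma)+2a_j(\Gamma)$ on them. This gives (2). Finally, (3) follows from Lemma \ref{lem:cone}.
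\end{proof}

\begin{definition}
An infinite word $w=(j_1,j_2,\dots)$ in the letters $1,\dots,n$ is \emph{admissible} if consecutive letters are distinct and every letter occurs infinitely often.

Given $w$ and $\zeta\in W$, put $\zeta_0:=\zeta$, and $\zeta_m:=\iota_{j_m}(\zeta_{m-1})$ as long as $\zeta_{m-1}\notin I_{j_m}$. We say that $\zeta$ is \emph{blocked} by $w$ at time $m$ if $\zeta_{m-1}$ is defined and lies in $I_{j_m}$.

For $\Gamma\in N^1(W)$ put $\Gamma^{(0)}:=\Gamma$ and, for $m\geq1$,
$$\Gamma^{(m)}:=\iota_{j_m}^*\Gamma^{(m-1)},\qquad c_m(\Gamma):=a_{j_m}(\Gamma^{(m-1)}).$$
\end{definition}

Each $c_m$ is a linear form on $N^1(W)$.

\begin{proposition}\label{prop:word}
Let $w$ be an admissible word.
\begin{enumerate}
\item If $\zeta$ is blocked and $\Gamma$ is nef at $\zeta$, then $c_m(\Gamma)\geq0$ for all large $m$.
\item There is a pseudoeffective class $D_w$, with $\|D_w\|=1$, that is nef at every point which is never blocked and satisfies $c_m(D_w)<0$ for all $m$.
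\end{enumerate}
Consequently $\B_-(D_w)$ is the set of points blocked by $w$.
\end{proposition}

\begin{proof}
If $\Gamma$ is pseudoeffective, so is $\Gamma^{(m)}$. Its coefficients of indices $j_m$ and $j_{m+1}$ are $-c_m(\Gamma)$ and $c_{m+1}(\Gamma)$. Since $j_m\neq j_{m+1}$, Lemma \ref{lem:wehler}(2) yields
\begin{equation}\label{eq:mono}
c_1(\Gamma)\leq c_2(\Gamma)\leq c_3(\Gamma)\leq\cdots.
\end{equation}

Suppose that $\zeta$ is blocked at time $m$ and that $\Gamma$ is nef at $\zeta$. By Lemma \ref{lem:wehler}(3), $\Gamma^{(m-1)}$ is nef at $\zeta_{m-1}\in I_{j_m}$. It has degree $c_m(\Gamma)$ on a curve through this point, so $c_m(\Gamma)\geq0$. Now (1) follows from \eqref{eq:mono}.

For (2), take the ample class $A:=nH+(2n-4)\sum h_j$, for which $\tau(A)=0$. Put
$$A_k:=\iota_{j_1}^*\cdots\iota_{j_k}^*A.$$
This is a nonzero effective class with $\tau(A_k)=0$ and $A_k^{(k)}=A$. Hence $c_k(A_k)=-a_{j_k}(A)<0$, and by \eqref{eq:mono} we have $c_m(A_k)<0$ for all $m\leq k$. If $\zeta$ is never blocked, then $A$ is nef at $\zeta_k$, so $A_k$ is nef at $\zeta$.

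Let $D_w$ be a limit point of the sequence $A_k/\|A_k\|$. It is pseudoeffective, has norm $1$, and is nef at every point which is never blocked. Moreover $\tau(D_w)=0$, and $c_m(D_w)\leq0$ for all $m$.

Assume that $c_m(D_w)=0$ for some $m$. Then $c_k(D_w)=0$ for all $k\geq m$, by \eqref{eq:mono}. Since $\iota_j^*$ fixes the classes with $a_j=0$, we get by induction
$$D_w^{(k)}=D_w^{(m-1)}\quad\text{and}\quad a_{j_k}(D_w^{(m-1)})=0\qquad\text{for all }k\geq m.$$
Every letter occurs among these $j_k$, so all the $a_j$ vanish on $D_w^{(m-1)}$. As $\tau$ vanishes on it too, this class is zero. This contradicts $D_w\neq0$.
\end{proof}

We come to the choice of the word. Let $R=\Z[g_1,\dots,g_s]$ be a finitely generated subring of $\C[y_1,\dots,y_d]$, and let $r\geq2$. Consider the free $R$-module with basis $e_0,\dots,e_r,e'_0,\dots,e'_r$ and corresponding coordinates $u_0,\dots,u_r,u'_0,\dots,u'_r$. Set
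$$q:=\sum_{a=0}^ru_au'_a,\qquad\langle v,v'\rangle:=q(v+v')-q(v)-q(v').$$
A vector $\rho$ with $q(\rho)=1$ defines the reflection $s_\rho(v):=v-\langle v,\rho\rangle\rho$. Let $\mathcal R$ be the finite set of vectors
$$\rho(a,b,g):=e_a+e'_a-ge_b,\qquad a\neq b,\quad g\in\{0,1,g_1,\dots,g_s\}.$$
All of them satisfy $q=1$.

\begin{lemma}\label{lem:reflections}
The vectors $e_0+P_1e_1+\dots+P_re_r$, with $P_1,\dots,P_r\in R$, lie in a single orbit of the group generated by the reflections $s_\rho$, $\rho\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $L$ be the span of $e_0,\dots,e_r$. For $a\neq b$ and $g\in R$, let $\varepsilon_{ba}(g)$ be the automorphism $v\mapsto v+g\,u_a(v)e_b$ of $L$. For $v\in L$ we have
$$s_{\rho(a,b,g)}(v)=v-u_a(v)(e_a+e'_a)+g\,u_a(v)e_b.$$
The pairing of this vector with $e_a+e'_a$ is $-u_a(v)$. Hence $s_{\rho(a,b,0)}s_{\rho(a,b,g)}$ preserves $L$ and acts on it as $\varepsilon_{ba}(g)$.

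Consider the set of $g\in R$ such that all the $\varepsilon_{ba}(g)$ are induced by elements of our group. It contains $1,g_1,\dots,g_s$. It is a subring, because there are at least three indices and, for $a,b,c$ distinct,
$$\varepsilon_{ba}(f)\varepsilon_{ba}(g)^{\pm1}=\varepsilon_{ba}(f\pm g),\qquad[\varepsilon_{cb}(f),\varepsilon_{ba}(g)]=\varepsilon_{ca}(fg).$$
So it is all of $R$. Finally, $\prod_i\varepsilon_{i0}(P_i)$ sends $e_0$ to $e_0+\sum P_ie_i$.
\end{proof}

Let $\rho_1,\dots,\rho_{n-1}$ be a list in which each element of $\mathcal R$ appears exactly twice. This fixes $n$, and hence $W$. For $1\leq i\leq r$ define
$$v(x):=e_0+\sum_{j<n}x_j\rho_j,\qquad F_i:=q(v(x))+u_i(v(x))\,x_n^2\ \in R[x_1,\dots,x_n].$$
The polynomial $F_i$ has degree at most $2$ in each variable and vanishes at the origin. The coefficient of the monomial $x_1^2$ is $1$. Writing $F_{i,y}$ for its specialization at $y\in\A^d$, we obtain morphisms
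$$\phi_i:\A^d\to W,\qquad\phi_i(y):=(F_{i,y},0).$$
They depend only on $r$ and on the chosen generators of $R$.

\begin{proposition}\label{prop:hyper}
Let $P_{k,i}\in R$, for $k\geq1$ and $1\leq i\leq r$, be arbitrary. There is an admissible word $w$ such that, for every $i$ and every $y\in\A^d$, the point $\phi_i(y)$ is blocked by $w$ if and only if $P_{k,i}(y)=0$ for some $k$. Thus
$$\phi_i^{-1}(\B_-(D_w))=\bigcup_{k\geq1}\{P_{k,i}=0\}.$$
\end{proposition}

\begin{proof}
Fix $i$ and $y$, and specialize all vectors at $y$. Consider a point $\zeta=(F_{i,y},x)$ of $W$ with $x\in\A^n$ and $x_n=0$. Call $v=v(x)$ its \emph{state}, and note that $q(v)=0$. The point $\phi_i(y)$ is of this kind and has state $e_0$.

If we add $t$ to the coordinate $x_j$, with $j<n$, the value of $F_{i,y}$ becomes
$$q(v+t\rho_j)=t^2+t\langle v,\rho_j\rangle.$$
So $\zeta\notin I_j$, and $\iota_j(\zeta)$ is a point of the same kind, with state $s_{\rho_j}(v)$.

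If we add $t$ to $x_n$, the value becomes $u_i(v)t^2$. So $\zeta\in I_n$ if $u_i(v)=0$. Otherwise $\zeta\notin I_n$ and $\iota_n(\zeta)=\zeta$.

Now work over $R$. Put $v_0:=e_0$ and $v_k:=e_0+\sum_iP_{k,i}e_i$. By Lemma \ref{lem:reflections} there is a finite sequence in $\mathcal R$ whose reflections, applied in order, take $v_{k-1}$ to $v_k$. Append to it two consecutive copies of each element of $\mathcal R$, which does not change its effect. Each vector of $\mathcal R$ has two labels in $\{1,\dots,n-1\}$. Replace the terms of the sequence by labels, alternating the two along each run of equal terms. We get a finite word $w_k$ that contains all the letters $1,\dots,n-1$ and has no two equal consecutive letters.

The word
$$w:=(w_1,n,w_2,n,w_3,n,\dots)$$
is admissible and does not depend on $i$ or $y$. The point $\phi_i(y)$ can be blocked only at an occurrence of the letter $n$. If it has not been blocked before the $k$-th occurrence, it arrives there with state $v_k(y)$. It is then blocked exactly when $P_{k,i}(y)=0$. The last assertion follows from Proposition \ref{prop:word}.
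\end{proof}

\section{Main results}

We now prove Theorem \ref{thm:intro}, restated below as Theorem \ref{thm:main}. The first step is to write an arbitrary countable union as an intersection of $d+1$ countable unions of hypersurfaces (Lemma \ref{lem:kronecker}). It remains to realize this intersection by one big divisor, and to remove the rest of its restricted base locus from an open set. Both are achieved on a projective bundle over a blow-up of $\PP^d\times W^{d+1}$. Here it is essential that Proposition \ref{prop:hyper} provides the same word for all the $\phi_i$.

The lemma is a countable version of Kronecker's theorem that $d+1$ equations suffice in $\A^d$.

\begin{lemma}\label{lem:kronecker}
Let $K\subseteq\C$ be a subfield and let $S=\bigcup_{k\geq1}S_k$, where the $S_k\subseteq\A^d$ are $K$-closed. There are polynomials $P_{k,i}\in K[y_1,\dots,y_d]$ such that
$$S=\bigcap_{i=1}^{d+1}\ \bigcup_{k\geq1}\ \{P_{k,i}=0\}.$$
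\end{lemma}

\begin{proof}
Call an irreducible closed subset of $\A^d$ \emph{free} if it is contained in no $S_k$. Enumerate the pairs $(k,i)$. We choose the $P_{k,i}$ one at a time, with $P_{k,i}$ vanishing on $S_k$, so that the following holds: for every finite set $J$ of pairs already treated, each free component of
$$V_J:=\bigcap_{(k,i)\in J}\{P_{k,i}=0\}$$
has codimension $|J|$. This is clear for $V_\emptyset=\A^d$.

Let $(k,i)$ be the next pair. The sets $V_J$ constructed so far have finitely many free components. Consider the $K$-vector space of polynomials over $K$ that vanish on $S_k$. Since $S_k$ is $K$-closed, those vanishing also on a given free component form a proper subspace. As $K$ is infinite, we can choose $P_{k,i}$ outside all these subspaces. A free component of $V_J\cap\{P_{k,i}=0\}$ is a component of $V\cap\{P_{k,i}=0\}$ for some free component $V$ of $V_J$. So it has codimension $|J|+1$, and the induction continues.

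The set $S$ is clearly contained in the right hand side of the formula. Conversely, a point of the right hand side lies in some $V_J$ with $|J|=d+1$. Such a $V_J$ has no free components, so it is contained in $S$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $K\subseteq\C$ be finitely generated. There are a smooth rational projective variety $X$ and an open subset $U\cong\A^d\times T\times\A^1$, with $T$ the product of an affine space and a torus, such that every countable union $S$ of $K$-closed subsets of $\A^d$ satisfies
$$S\times T\times\{0\}=\B_-(D)\cap U=\NNef(D)\cap U$$
for some big $\R$-divisor $D$ on $X$.
\end{theorem}

\begin{proof}
\emph{The variety.} Let $R\subseteq K[y_1,\dots,y_d]$ be the ring generated by the $y_i$ and by a finite set of generators of the field $K$. Put $r:=d+1$, and let $W$ and $\phi=(\phi_1,\dots,\phi_r):\A^d\to W^r$ be as in Section 3.

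Let $W^\circ\subseteq W$ be the open set where $x\in\A^n$ and the monomial $x_1^2$ has nonzero coefficient in $F$. Normalizing this coefficient to $1$ and solving $F(x)=0$ for the constant term, we see that $W^\circ$ is an affine space. It contains the images of the $\phi_i$. Write $(W^\circ)^r=\A^e$, so that $e\geq2$ and $\A^d\times\A^e$ is open in
$$Y:=\PP^d\times W^r.$$

Blow up the closure in $Y$ of the graph of $\phi$, and resolve the singularities of the result without changing its smooth locus. We get a birational morphism $\pi:Z\to Y$ from a smooth projective variety, which over $\A^d\times\A^e$ is the blow-up of the graph. Let $E\subseteq Z$ be the closure of the exceptional divisor lying over the graph. There is a chart $Z^\circ\cong\A^d\times\A^{e-1}\times\A^1$ on which
$$\pi(y,\theta,\lambda)=\big(y,\ \phi(y)+\lambda\cdot(1,\theta)\big),\qquad E\cap Z^\circ=\{\lambda=0\}.$$

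For $\Gamma\in N^1(W)$, denote by $\Gamma^{[i]}$ its pull-back to $Y$ from the $i$-th copy of $W$. Choose a line bundle $B$ on $Y$ such that $B+\Gamma^{[1]}$ is ample whenever $\|\Gamma\|\leq1$. Set
$$M_0:=\pi^*B+E,$$
and let $M_1,\dots,M_k$ be the line bundles
$$\pm\,\pi^*\big(\eta^{[i]}-\eta^{[1]}\big),\qquad\eta\in\{H,h_1,\dots,h_n\},\quad1\leq i\leq r.$$
With the notation of Lemma \ref{lem:bundle}, define
$$X:=\PP(M_0\oplus\dots\oplus M_k),\qquad U:=X^\circ\cap p^{-1}(Z^\circ).$$
Then $X$ is smooth, projective and rational. Line bundles on $Z^\circ$ are trivial, so $U\cong\A^d\times T\times\A^1$ with $T=\A^{e-1}\times\mathbb G_m^k$. None of this depends on $S$.

\emph{The divisor.} Given $S$, take polynomials as in Lemma \ref{lem:kronecker}. After clearing denominators they lie in $R$. Let $w$ be the word given by Proposition \ref{prop:hyper}. Then
\begin{equation}\label{eq:blocked}
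y\in S\iff\phi_1(y),\dots,\phi_r(y)\text{ are all blocked by }w.
\end{equation}
Let $D_w$ be as in Proposition \ref{prop:word}, and let $D$ be an $\R$-divisor in the class
$$\xi+p^*\pi^*D_w^{[1]}.$$
The class $\pi^*D_w^{[1]}+M_0=\pi^*(D_w^{[1]}+B)+E$ is big, so $D$ is big by Lemma \ref{lem:bundle}(2). Hence $\B_-(D)=\NNef(D)$ by Theorem \ref{thm:nak}.

\emph{The base locus.} Take a point of $U$, and let $z=(y,\theta,\lambda)$ be its image in $Z^\circ$. By Lemma \ref{lem:bundle}(1), $D$ is nef at this point if and only if one of the classes
$$\Theta_t:=\pi^*D_w^{[1]}+\sum_{l=0}^kt_lM_l,\qquad t_l\geq0,\quad\sum t_l=1,$$
is nef at $z$. We distinguish three cases.

Suppose that $\lambda\neq0$. For $t_0=1$ we have $\Theta_t=\pi^*(D_w^{[1]}+B)+E$. This is nef at $z$, because $z\notin E$.

Suppose that $\lambda=0$ and $y\notin S$. Then $\pi(z)=(y,\phi(y))$, and by \eqref{eq:blocked} some $\phi_i(y)$ is never blocked. So $D_w$ is nef at $\phi_i(y)$, and $\pi^*D_w^{[i]}$ is nef at $z$ by Lemma \ref{lem:pull}. Since $\|D_w\|=1$, the class $\pi^*(D_w^{[i]}-D_w^{[1]})$ is a convex combination of $M_1,\dots,M_k$. Therefore $\pi^*D_w^{[i]}$ is one of the $\Theta_t$.

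Suppose finally that $\lambda=0$ and $y\in S$, and assume by contradiction that some $\Theta_t$ is nef at $z$. On a line through $z$ in the fiber $\pi^{-1}(\pi(z))\cong\PP^{e-1}$ it has degree $-t_0$. Hence $t_0=0$, and by the choice of $M_1,\dots,M_k$ we can write
$$\Theta_t=\pi^*\big(\Gamma_1^{[1]}+\dots+\Gamma_r^{[r]}\big),\qquad\text{with}\quad\Gamma_1+\dots+\Gamma_r=D_w.$$
By Lemma \ref{lem:pull}, the class $\sum_i\Gamma_i^{[i]}$ is nef at $(y,\phi(y))$. Restricting it to the $i$-th copy of $W$ through this point, we find that $\Gamma_i$ is nef at $\phi_i(y)$. All the $\phi_i(y)$ are blocked, so Proposition \ref{prop:word}(1) gives, for large $m$,
$$c_m(D_w)=c_m(\Gamma_1)+\dots+c_m(\Gamma_r)\geq0.$$
This contradicts Proposition \ref{prop:word}(2).

Thus a point of $U$ lies in $\B_-(D)$ exactly when $\lambda=0$ and $y\in S$.
\end{proof}

\begin{remark}\label{rem:factors}
Both auxiliary factors are needed. A restricted base locus has no isolated points, by \cite[Proposition 1.1]{ELMNP2}, so $T$ must have positive dimension. The restricted base locus of a big divisor contains only finitely many prime divisors, so an infinite union of hypersurfaces can occur only after its codimension has been raised.
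\end{remark}

\section{Consequences}

\subsection{Characterization of restricted base loci}

Theorem \ref{thm:main} has an elementary converse.

\begin{proposition}\label{prop:converse}
Let $D$ be an $\R$-divisor on a normal projective variety $X$, and let $f:\A^d\to X$ be a morphism. Then $f^{-1}(\B_-(D))$ is a countable union of $K$-closed subsets, for some finitely generated field $K$.
\end{proposition}

\begin{proof}
Write $D=\sum_i\delta_iL_i$ with finitely many ample Cartier divisors $L_i$. Choose a finitely generated field $K$ over which $X$, $f$ and the $L_i$ are defined. If the rational numbers $\delta_{i,m}>\delta_i$ tend to $\delta_i$, then
$$\B_-(D)=\bigcup_m\B\Big(\sum_i\delta_{i,m}L_i\Big).$$
Global sections commute with field extensions, so each term is defined over $K$.
\end{proof}

\begin{corollary}\label{cor:char}
For a subset $S\subseteq\A^d$ the following are equivalent:
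\begin{enumerate}
\item $S$ is a countable union of closed subsets, all defined over one finitely generated field;
\item $S=f^{-1}(\NNef(D))$, for a locally closed embedding $f$ of $\A^d$ in a smooth rational projective variety and a big $\R$-divisor $D$ on it;
\item $S=f^{-1}(\B_-(D))$, for a morphism $f$ from $\A^d$ to a normal projective variety and an $\R$-divisor $D$ on it.
\end{enumerate}
\end{corollary}

\begin{proof}
To deduce (2) from (1), apply Theorem \ref{thm:main}, fix $o\in T$ and set $f(y)=(y,o,0)$. Theorem \ref{thm:nak} shows that (2) implies (3), and Proposition \ref{prop:converse} that (3) implies (1).
\end{proof}

\begin{remark}\label{rem:real}
The corollary would be false with $\Q$-divisors in place of $\R$-divisors. Up to isomorphism and conjugation by automorphisms of $\C$, there are only countably many triples consisting of a projective variety $X$, a $\Q$-divisor $D$ and a morphism $f:\A^1\to X$. Conjugation does not change $\Z\cap f^{-1}(\B_-(D))$. So only countably many subsets of $\Z$ arise from $\Q$-divisors, whereas all of them satisfy (1).
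\end{remark}

\subsection{Applications}

By \cite[Theorem 1.2]{Les}, a real class in a family can fail to be nef over infinitely many prime divisors of the base while being nef on the very general fiber. For nefness in codimension one we can prescribe the exceptional set. Call a big $\R$-divisor \emph{movable} if its restricted base locus contains no prime divisor.

\begin{corollary}\label{cor:family}
Let $S\subsetneq\A^d$ be a countable union of closed subsets defined over a finitely generated field. There are a smooth projective family $\mathcal Y\to\A^d$ of rational varieties and an $\R$-divisor $\mathcal D$ on $\mathcal Y$, big on every fiber, such that $\mathcal D|_{\mathcal Y_y}$ is movable if and only if $y\notin S$.
\end{corollary}

\begin{proof}
Let $X$, $U$ and $D$ be as in Theorem \ref{thm:main}. Consider Nakayama's decomposition $D=P+N$, where the coefficient of $N$ along a prime divisor $G$ is $(\mathrm{ord}_G)_\num(D)$. The divisor $P$ is big and movable, and subtracting $N$ identifies the effective divisors in the class of $D$ with those in the class of $P$ (see \cite[Section III.1]{Nak}).

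The support of $N$ lies in $\B_-(D)$. Since $S\neq\A^d$, it does not meet $U$. Theorem \ref{thm:nak} then gives $\B_-(P)\cap U=\B_-(D)\cap U$.

Let $f:\A^d\to U$ be as in the proof of Corollary \ref{cor:char}. Let $\mathcal Y$ be the blow-up of $\A^d\times X$ along the graph of $f$, and let $\mathcal D$ be the pull-back of $P$. The fiber over $y$ is the blow-up $\mu_y:\mathcal Y_y\to X$ of the point $f(y)$. By Lemma \ref{lem:pull},
$$\B_-(\mu_y^*P)=\mu_y^{-1}(\B_-(P)).$$
The only prime divisor that this set can contain is the exceptional one, and it contains it exactly when $y\in S$.
\end{proof}

We end with two instances of Theorem \ref{thm:main} for $K=\Q$.

\begin{example}
Take $d=1$. We get one smooth rational variety, and one affine line in it, on which the non-nef loci of big $\R$-divisors cut out every Galois stable set of algebraic numbers. These include the roots of unity, the prime numbers and every non-computable set of integers.

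Now take $d=2$, and let $S$ be the union of all the plane curves defined over $\Q$. Since $\C$ is uncountable, the maximal irreducible closed subsets of $\B_-(D)$ that meet $U$ are the closures of the sets $C\times T\times\{0\}$, where $C$ runs through the irreducible plane curves defined over $\overline\Q$. Hence there is a single big divisor such that every curve over $\overline\Q$ is stably birational to a component of its non-nef locus.
\end{example}

\end{document}
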